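\documentclass[twoside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{\Theta}
\newcommand{\BB}{\hat B_0}
\newcommand{\Om}{\hat\Omega}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ler}{\mathbf{P}}
\newcommand{\mue}{\mu_{\eps,\delta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Asymptotics for the Stationary States of Randomly Forced MHD}
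\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional MHD model of Moffatt and Loper, driven by finitely many random heat sources, as the Rossby number $\eps$ and the magnetic Reynolds number $\delta$ vanish. F\"oldes, Friedlander, Glatt-Holtz and Richards showed that its statistically stationary states approach the invariant measure of an active scalar equation at the rate $(\eps+\delta)^{\tilde\gamma}$, for some small $\tilde\gamma>0$. We determine the exact order of this Wasserstein distance. It is $\sqrt\eps+\sqrt\delta$, unless the noise has no direct effect on the limiting magnetic field, in which case it is $\sqrt\eps+\delta$. For smooth observables the exact order is $\eps+\delta$, and the law of the temperature converges at the rate $\eps+\delta$ as well.

These results hold for every stationary Leray solution and every ratio $\eps/\delta$. We require only that the forced wave vectors generate $\ZZ^3$. When sines and cosines are forced together, we show that this is equivalent to H\"ormander's bracket condition, for all values of the physical parameters.
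\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The long time averages of a randomly stirred fluid are described by its statistically stationary states. If the equations contain small parameters and are replaced by a reduced model, it is natural to ask how large an error this makes in the statistics. We answer this question, with matching upper and lower bounds, for a model of turbulence in the Earth's core due to Moffatt and Loper \cite{ML}. The stochastic version of the model and its singular limit were analyzed by F\"oldes, Friedlander, Glatt-Holtz and Richards \cite{FFGR}, whose setting we adopt.

\subsection*{The Model and Its Limit}

The velocity $U$, magnetic field $B$ and temperature $\Th$ have zero mean on $\TT^3=(\RR/2\pi\ZZ)^3$ and satisfy
\begin{align}
\eps(\partial_tU+U\cdot\nabla U)+\Om\times U&=-\nabla p+\BB\cdot\nabla B+\delta B\cdot\nabla B+\Th e_3+\nu\Delta U,\quad\nabla\cdot U=0,\label{eq:U}\\
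\delta(\partial_tB+U\cdot\nabla B-B\cdot\nabla U)&=\BB\cdot\nabla U+\Delta B,\quad\nabla\cdot B=0,\label{eq:B}\\
d\Th+U\cdot\nabla\Th\,dt&=\kappa\Delta\Th\,dt+\sigma dW.\label{eq:T}
\end{align}
The unit vectors $\Om,\BB$ and the numbers $\nu,\kappa>0$ are fixed, and $\eps,\delta\in(0,1]$. The noise is a finite sum $\sigma dW=\sum_j\sigma_jdW^j$. Here the $W^j$ are independent Brownian motions, and each $\sigma_j$ is a nonzero multiple of $\cos(k\cdot x)$ or $\sin(k\cdot x)$ for some $k\in\ZZ^3\setminus\{0\}$. We call such a $k$ \emph{forced}, and we call a vector \emph{vertical} if it is a multiple of $e_3$.

For $\eps=\delta=0$, equations \eqref{eq:U}--\eqref{eq:B} are linear and determine the velocity and magnetic field from the temperature through an operator $M=(M_u,M_b)$. What remains is the active scalar equation
\begin{equation}\label{eq:lim}
d\theta+M_u\theta\cdot\nabla\theta\,dt=\kappa\Delta\theta\,dt+\sigma dW.
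\end{equation}
We write $L\theta=(M\theta,\theta)$ and $\Pi(U,B,\Th)=\Th$, and use the same letters for the push-forwards of measures.

\subsection*{Summary of the Results}

Suppose that both the sine and the cosine are forced at $e_1,e_2,e_3$. It is shown in \cite{FFGR} that \eqref{eq:lim} then has a unique invariant measure $\mu_0$. The main result of that paper, Theorem 5.1, states that stationary states $\mue$ of \eqref{eq:U}--\eqref{eq:T} with uniform exponential moments obey
\begin{equation}\label{eq:old}
\WW_{\tilde\rho}(\mue,L\mu_0)\le C(\eps+\delta)^{\tilde\gamma}
\end{equation}
in a Wasserstein metric recalled in Section \ref{sec:mix}. The exponent obtained there is below $1/4$ and deteriorates as the mixing time of \eqref{eq:lim} grows. The infinite Prandtl number limit is treated in \cite{FGR}, again with an unspecified exponent, and \cite{CG,Ng} use related arguments for small mass limits. We know of no later improvement of \eqref{eq:old}, and of no lower bound.

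Let $\cZ$ be the set of wave vectors at which both the sine and the cosine are forced. Our assumption on the noise is that
\begin{equation}\label{eq:Z}
\cZ\text{ generates the group }\ZZ^3.
\end{equation}
Define
\begin{equation}\label{eq:rate}
\rr(\eps,\delta)=\begin{cases}\sqrt\eps+\sqrt\delta&\text{if some forced $k$ is neither vertical nor orthogonal to }\BB,\\ \sqrt\eps+\delta&\text{otherwise.}\end{cases}
\end{equation}
For the noise acting exactly at $e_1,e_2,e_3$, the second case occurs when $\BB=\pm e_3$. We prove the following.
\begin{itemize}
\item[(i)] For any noise, $(U,B)-M\Th$ agrees up to $O(\eps+\delta)$ with an explicit finite-dimensional Gaussian process. In particular, in every stationary state,
\begin{equation}\label{eq:fd}
\Big(\E\big[\nu\|\nabla(U-M_u\Th)\|^2+\|\nabla(B-M_b\Th)\|^2\big]\Big)^{1/2}=\Sigma+O(\eps+\delta),
\end{equation}
where $\Sigma^2=\frac12\sum_j(\eps\|M_u\sigma_j\|^2+\delta\|M_b\sigma_j\|^2)$. See Theorem \ref{thm:ft} and Corollary \ref{cor:fd}.
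\item[(ii)] Condition \eqref{eq:Z} implies H\"ormander's bracket condition for \eqref{eq:lim}, whatever the values of $\nu,\Om,\BB$. If sines and cosines are forced in pairs, the two conditions are equivalent. See Theorem \ref{thm:br}.
\item[(iii)] Under \eqref{eq:Z}, as $\eps+\delta\to0$, every stationary state satisfies
\[
\WW_{\tilde\rho}(\mue,L\mu_0)\asymp\rr(\eps,\delta),\qquad \DD(\mue,L\mu_0)\asymp\eps+\delta,\qquad \WW_\rho(\Pi\mue,\mu_0)\le C(\eps+\delta).
\]
Here $\DD$ is the largest error over a unit ball of smooth observables. Up to normalization, these include the energies, the dissipation and the heat flux. See Theorem \ref{thm:main}.
\end{itemize}
Thus the best exponent in \eqref{eq:old} is $1/2$. The bound on the temperature marginal is also optimal: Proposition \ref{prop:temp} gives the reverse inequality for weak forcing. We do not know whether that reverse inequality holds at every forcing amplitude. We also make no claim that $\mue$ is unique, or that \eqref{eq:Z} is necessary for the uniqueness of $\mu_0$.

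As in \cite{HM08,FGR,FFGR}, a contraction estimate for the limit equation reduces the upper bounds to a comparison on a fixed time interval. The comparison itself is done differently. We measure $(U,B)$ against $M\Th$ plus a Gaussian corrector $G$. The noise cancels in this sum, so the classical relative energy argument for Leray solutions \cite{Se} applies path by path. The corrector can be as large as $\sqrt{\eps+\delta}$, but its time integral has size $\eps+\delta$. We therefore remove it from the temperature equation by composing with its flow, in the spirit of Doss and Sussmann \cite{Do,Su}. The remaining Gr\"onwall factor has moments of all orders, and no power of $\eps+\delta$ is lost.

For (ii) we apply the theory of Hairer and Mattingly \cite{HM08,HM11}. Their criterion for the 2D Navier--Stokes equations \cite{HM06} also involves generating the lattice. In our case the interaction coefficients depend on several parameters and may vanish by accident. We get around this by proving that the accessible wave vectors are Zariski dense. The first step is a convex hull argument of the kind used for the Euler equations in \cite{EHS,KY}.

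\subsection*{Plan of the Paper}

Section \ref{sec:pre} fixes the notation and the class of solutions. Sections \ref{sec:ft}, \ref{sec:mix} and \ref{sec:main} prove (i), (ii) and (iii), respectively. The moment bounds are derived in the appendix.

\section{Preliminaries}\label{sec:pre}

Throughout, $h=\eps+\delta$. We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the $L^2$ norm and inner product, $\|f\|_s=\|(-\Delta)^{s/2}f\|$, and $\|\sigma\|^2=\sum_j\|\sigma_j\|^2$. Let $H'$ be the space of mean-zero scalars in $L^2$, and $\mathcal V$ the space of pairs of mean-zero, divergence-free $H^1$ fields. The two components of a pair carry the subscripts $u$ and $b$. The projection onto mean-zero, divergence-free fields is $\Ler$.

Constants never depend on $\eps$, $\delta$ or the solution. For a random variable $\xi$, the notation $\xi=\cO(a)$ means that $\|\xi\|_{L^p(\Omega)}\le C_pa$ for every $p<\infty$.

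Put $X=(U,B)$, $\Lambda X=(\eps U,\delta B)$ and $|X|_\Lambda^2=\ip{\Lambda X}{X}\le h\|X\|^2$. Then \eqref{eq:U}--\eqref{eq:B} become
\begin{equation}\label{eq:X}
\Lambda\partial_tX+\cA X+\cN(X,X)=\mathcal B\Th,
\end{equation}
where $\mathcal B\Th=(\Ler(\Th e_3),0)$ and
\begin{align*}
\cA X&=\big(-\nu\Delta U+\Ler(\Om\times U)-\BB\cdot\nabla B,\ -\Delta B-\BB\cdot\nabla U\big),\\
\cN(X,X')&=\big(\Ler(\eps U\cdot\nabla U'-\delta B\cdot\nabla B'),\ \delta\Ler(U\cdot\nabla B'-B\cdot\nabla U')\big).
\end{align*}
Integration by parts gives
\begin{equation}\label{eq:coer}
\ip{\cA X}{X}=\nu\|U\|_1^2+\|B\|_1^2,\qquad\ip{\cN(X,X')}{X'}=0.
\end{equation}
Since $\cA$ is a Fourier multiplier, it follows that $\cA^{-1}$, its adjoint and $M=\cA^{-1}\mathcal B$ map $H^s$ to $H^{s+2}$ for all $s$. In particular $M$ maps $L^2$ into $L^\infty\cap W^{1,6}$.

With $\alpha(k)=\nu|k|^4+(\BB\cdot k)^2$, the symbol of $M_u$ is
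\[
m(k)=\frac{\alpha(k)\,k\times(e_3\times k)+(\Om\cdot k)|k|^2\,e_3\times k}{\alpha(k)^2+|k|^2(\Om\cdot k)^2},
\]
and that of $M_b$ is $i(\BB\cdot k)|k|^{-2}m(k)$; see \cite{FFGR}. We use the following properties, valid on $\RR^3\setminus\{0\}$.
\begin{itemize}
\item[(m1)] $m$ is real, even and rational, $m(k)\cdot k=0$, and $|m(k)|\le(\nu|k|^2)^{-1}$.
\item[(m2)] $m(k)=0$ if $k$ is vertical, and $m(k)\cdot e_3>0$ otherwise.
\item[(m3)] $\nu t^2m(t\xi+p)\to e_3-\xi_3\xi$ as $t\to\infty$, for $|\xi|=1$ and $p\in\RR^3$.
\end{itemize}
By (m2), the second case of \eqref{eq:rate} is the case $M_b\sigma_j=0$ for all $j$.

A \emph{stationary Leray solution} is an adapted, weakly continuous process
\[
(X,\Th)\in L^2\big(\Omega;L^\infty_{loc}L^2\cap L^2_{loc}H^1\big)
\]
on some stochastic basis, with three properties. It solves \eqref{eq:T} and \eqref{eq:X} weakly. Its law is invariant under time shifts. Finally, almost surely, for almost every $s$ and all $t\ge s$,
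\begin{equation}\label{eq:ei}
\tfrac12|X(t)|_\Lambda^2+\int_s^t\ip{\cA X}{X}\le\tfrac12|X(s)|_\Lambda^2+\int_s^t\ip{\mathcal B\Th}{X}.
\end{equation}
A \emph{stationary state} $\mue$ is the law of such a solution at one time.

The energy inequality \eqref{eq:ei} is used implicitly in the estimates of \cite{FFGR}, and the stationary solutions constructed in \cite[Proposition 2.1]{FFGR} satisfy it. Indeed, it is an identity without stochastic integrals for the Galerkin approximations, and it passes to the limit by Leray's argument. Equation \eqref{eq:lim} is pathwise well posed in $H'$ \cite[Proposition 2.2]{FFGR}, and we denote its Markov semigroup by $P_t$.

From now on $(X,\Th)$ is a stationary Leray solution, indexed for convenience by $t\ge-1$. We let $\theta(t)$, $t\ge0$, solve \eqref{eq:lim} with the same $W$ and with $\theta(0)=\Th(0)$. Set $\eta_0=\kappa/(4\|\sigma\|^2)$. The next lemma, proved in the appendix, shows that no moment hypothesis is needed.

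\begin{Lem}\label{lem:mom}
For $t\ge0$ we have $\E e^{\eta_0\|\Th(t)\|^2}\le2$ and $\E e^{\eta_0\|\theta(t)\|^2}\le4$. Every invariant measure of $P_t$ satisfies the first bound. For each $T>0$ the following are $\cO(1)$:
\[
\sup_{[-1,T]}\big(\|\Th\|_{L^3}+|X|_\Lambda\big),\quad\int_{-1}^T\big(\|\Th\|_1^2+\|X\|_1^2\big),\quad\sup_{[0,T]}\|\theta\|_{L^3},\quad\int_0^T\|\theta\|_1^2,\quad\exp\int_0^T\|\theta\|_1.
\]
\end{Lem}

Averaging in time and using stationarity, we deduce that at each fixed time
\begin{equation}\label{eq:fixed}
\E\big[(1+\|X\|_1^2+\|\Th\|_1^2)(1+\|\Th\|_{L^3})^n\big]\le C_n,\qquad n\ge0.
\end{equation}

\section{Finite Time Estimates}\label{sec:ft}

This section does not use \eqref{eq:Z}. Extend $W$ to $t<-1$ by independent increments, and include these in $\mathcal F_{-1}$. With $\mathcal S(t)=e^{-t\Lambda^{-1}\cA}$, define the stationary Gaussian process
\begin{equation}\label{eq:G}
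G(t)=-\int_{-\infty}^t\mathcal S(t-s)M\sigma\,dW(s),\qquad\text{so that}\qquad\Lambda\,dG+\cA G\,dt=-\Lambda M\sigma\,dW.
\end{equation}
It takes values in the finite-dimensional space of pairs with forced frequencies, on which all spatial norms are equivalent. The integral converges, because \eqref{eq:coer} gives, for $v$ in that space,
\begin{equation}\label{eq:S}
\int_\tau^\infty\|\mathcal S(t)v\|_1^2\,dt\le C|\mathcal S(\tau)v|_\Lambda^2\le Che^{-c\tau/h}\|v\|^2.
\end{equation}
We set
\[
w=X-M\Th,\qquad r=w-G.
\]

\begin{Thm}\label{thm:ft}
For every $T>0$,
\begin{align}
\Big(\int_0^T\|r\|_1^2\,dt\Big)^{1/2}&=\cO(h),\label{eq:r}\\
\Big(\int_0^T\|\Th-\theta\|^2\,dt\Big)^{1/2}&=\cO(h).\label{eq:th}
\end{align}
\end{Thm}

We first record the size of the corrector.

\begin{Lem}\label{lem:G}
We have $\E\ip{\cA G}{G}=\Sigma^2$, and $\|G(t)\|=\cO(\sqrt h)$ uniformly in $t$. Moreover,
\[
\sup_{[-1,T]}\|\Lambda G\|=\cO(h),\qquad\sup_{t\in[0,T]}\Big\|\int_0^tG\,ds\Big\|=\cO(h).
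\]
\end{Lem}

\begin{proof}
It\^o's formula gives
\[
\tfrac12d|G|_\Lambda^2+\ip{\cA G}{G}dt=\Sigma^2dt-\ip{\Lambda M\sigma}{G}dW.
\]
The identity follows by stationarity. Since $G$ is Gaussian and $\Sigma^2\le Ch$, we get $\|G(t)\|=\cO(\sqrt h)$. The same formula and the Burkholder--Davis--Gundy inequality give $\sup|G|_\Lambda^2=\cO(h)$, and $\|\Lambda G\|\le\sqrt h\,|G|_\Lambda$. For the last bound, integrate \eqref{eq:G}:
\[
\cA\int_0^tG\,ds=\Lambda G(0)-\Lambda G(t)-\Lambda M\sigma\,(W(t)-W(0)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:r}]
Let $\bar X=M\Th+G$ and $q=\kappa\Delta\Th-U\cdot\nabla\Th$. The stochastic terms in $d\bar X$ cancel, and
\[
\Lambda\partial_t\bar X+\cA\bar X=\mathcal B\Th+\Lambda Mq.
\]
Almost surely $\bar X\in L^\infty_{loc}H^2$ and $\partial_t\bar X\in L^2_{loc}L^2$. Hence $\bar X$ may be used as a test function in \eqref{eq:X}, as one sees by truncating its Fourier series. Expand $|X-\bar X|_\Lambda^2$ and use \eqref{eq:ei} and \eqref{eq:coer}. For almost every $s<T$ this yields
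\begin{equation}\label{eq:rel}
\int_s^T\ip{\cA r}{r}\le\tfrac12|r(s)|_\Lambda^2+\int_s^T\big(\ip{\cN(X,r)}{\bar X}-\ip{\Lambda Mq}{r}\big).
\end{equation}
Since $L^1\subset H^{-2}$, we have $\|q\|_{-3}\le C(1+\|U\|)\|\Th\|$. Together with $\|M\Th\|_{L^\infty}\le C\|\Th\|$, this gives
\[
|\ip{\Lambda Mq}{r}|+|\ip{\cN(X,r)}{M\Th}|\le Ch(1+\|X\|)\|\Th\|\,\|r\|_1.
\]
The remaining term is
\[
\ip{\cN(X,r)}{G}=\eps\ip{U\cdot\nabla r_u}{G_u}+\delta\ip{U\cdot\nabla r_b-B\cdot\nabla r_u}{G_b}-\delta\ip{B\cdot\nabla r_b}{G_u},
\]
and $\delta\|B\|\le\sqrt h\,|X|_\Lambda$. So the last integrand in \eqref{eq:rel} is at most $CF\|r\|_1$, where
\[
F=h(1+\|X\|)\|\Th\|+\|X\|\,\|\Lambda G\|+\sqrt h\,|X|_\Lambda\|G\|.
\]
By Lemmas \ref{lem:mom} and \ref{lem:G}, $\int_{-1}^TF^2=\cO(h^2)$.

Let $I(s)=\int_s^T\|r\|_1^2$. Young's inequality turns \eqref{eq:rel} into
\[
I(s)\le Ch\|r(s)\|_1^2+C\int_{-1}^TF^2.
\]
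Averaging over $s\in[a,a+\frac12]$ gives $I(a+\frac12)\le ChI(a)+\cO(h^2)$. Apply this with $a=-1$ and $a=-\frac12$. As $I(-1)=\cO(1)$, we obtain $I(0)=\cO(h^2)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:th}]
\emph{Step 1: the flow of the corrector.} Put $g=G_u$ and $Y_t=\int_0^tg\,ds$. Let $\Phi_t$ solve $\partial_t\Phi_t=g_t\circ\Phi_t$ with $\Phi_0=\mathrm{id}$, and let $\Psi_t=\Phi_t^{-1}$. These are adapted, volume preserving diffeomorphisms. The matrices $D\Phi_t$ and their inverses are bounded by $\mathcal K=\exp(C\int_0^T\|G\|)$. By Jensen's inequality and Gaussianity, $\mathcal K=\cO(1)$. Differentiating $Y_t\circ\Phi_t$ in time shows that
\[
\Phi_t-\mathrm{id}=Y_t\circ\Phi_t-\int_0^t(g_s\cdot\nabla Y_s)\circ\Phi_s\,ds.
\]
This identity, its spatial derivative and Lemma \ref{lem:G} give
\[
\mathcal D:=\sup_{t\le T}\big(\|\Phi_t-\mathrm{id}\|_{L^\infty}+\|D\Phi_t-I\|_{L^\infty}+\|(D\Phi_t)^{-1}-I\|_{L^\infty}\big)\le C\mathcal K^3\sup_{t\le T}\|Y_t\|=\cO(h).
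\]
For $1\le p<\infty$ we also have
\begin{equation}\label{eq:comp}
\|f\circ\Psi_t-f\|_{L^p}\le C\mathcal D\|\nabla f\|_{L^p}.
\end{equation}
To see this, let $\bar f$ be the mollification of $f$ at scale $\mathcal D$. Both $f-\bar f$ and $(f-\bar f)\circ\Psi_t$ obey the bound, since $\Psi_t$ preserves volume. Also, $|\bar f(\Psi_tx)-\bar f(x)|$ is at most $C\mathcal D$ times the average of $|\nabla f|$ over the ball of radius $2\mathcal D$ about $x$.

\emph{Step 2: the equation for the difference.} Write $u=M_u\theta$, and set
\[
\tilde\theta=\theta\circ\Psi,\qquad\tilde u=(D\Phi\,u)\circ\Psi,\qquad E_1=\big((D\Phi-(D\Phi)^{-\top})\nabla\theta\big)\circ\Psi.
\]
For smooth $\zeta$, apply the product rule to $\ip{\tilde\theta}{\zeta}=\ip{\theta}{\zeta\circ\Phi}$. The second factor is $C^1$ in time, so there is no It\^o correction. After changing variables we find
\[
d\tilde\theta+\nabla\cdot\big((g+\tilde u)\tilde\theta\big)dt=\kappa\nabla\cdot(\nabla\tilde\theta+E_1)\,dt+(\sigma\circ\Psi)\,dW.
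\]
Let $\phi=\Th-\tilde\theta$, so that $\phi(0)=0$. Since $U-g=M_u\phi+M_u(\tilde\theta-\theta)+u+r_u$, we obtain
\begin{equation}\label{eq:phi}
d\phi+\big(U\cdot\nabla\phi+M_u\phi\cdot\nabla\theta-\kappa\Delta\phi\big)dt=-\nabla\cdot E_2\,dt+(\sigma-\sigma\circ\Psi)\,dW,
\end{equation}
where
\[
E_2=\kappa E_1+(r_u+u-\tilde u)\tilde\theta+\tilde\theta\,M_u(\tilde\theta-\theta)+(\tilde\theta-\theta)M_u\phi.
\]
By \eqref{eq:comp}, $\|\tilde\theta-\theta\|\le C\mathcal D\|\theta\|_1$ and $\|\tilde u-u\|_{L^6}\le C\mathcal D\|\theta\|$. Also $\|\tilde\theta\|_{L^p}=\|\theta\|_{L^p}$. Therefore
\[
\|E_2\|\le C\mathcal D\|\theta\|_1(1+\|\theta\|+\|\Th\|)+C(\|r\|_1+\mathcal D\|\theta\|)\|\theta\|_{L^3}.
\]
Lemma \ref{lem:mom} and \eqref{eq:r} give $\int_0^T\|E_2\|^2=\cO(h^2)$.

\emph{Step 3: the energy estimate.} We have $\phi\in L^\infty L^3\cap L^2H^1$ and $U\in L^2L^6$. So the drift in \eqref{eq:phi} lies in $L^2H^{-1}$, and It\^o's formula applies to $\|\phi\|^2$. The transport by $U$ drops out, and $|\ip{M_u\phi\cdot\nabla\theta}{\phi}|\le C\|\theta\|_1\|\phi\|^2$. Hence
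\[
d\|\phi\|^2\le C\big(\|\theta\|_1\|\phi\|^2+\|E_2\|^2+\mathcal D^2\big)dt+2\ip{\phi}{\sigma-\sigma\circ\Psi}dW.
\]
Let $\Gamma_t=\exp(-C\int_0^t\|\theta\|_1)$ and $Q=\sup_{t\le T}\Gamma_t\|\phi(t)\|^2$, which has finite moments. Then $Q\le\cO(h^2)+\sup_{t\le T}|N_t|$ for a martingale $N$ with $\langle N\rangle_T\le CQ\mathcal D^2$. The Burkholder--Davis--Gundy and Young inequalities give $Q=\cO(h^2)$.

By Lemma \ref{lem:mom}, $\Gamma_T^{-1}=\cO(1)$, so $\sup_{t\le T}\|\phi\|=\cO(h)$. Finally, $\|\Th-\theta\|\le\|\phi\|+C\mathcal D\|\theta\|_1$.
\end{proof}

\begin{Cor}\label{cor:fd}
Formula \eqref{eq:fd} holds, and in every stationary state
\begin{equation}\label{eq:w}
c\Sigma-Ch\le\E\|w\|_1\le(\E\|w\|_1^2)^{1/2}\le C(\Sigma+h)\le C\sqrt h.
\end{equation}
\end{Cor}

\begin{proof}
By \eqref{eq:r} there is a deterministic $t_*\in[0,1]$ with
\begin{equation}\label{eq:tstar}
\E\|w(t_*)-G(t_*)\|_1^2\le Ch^2.
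\end{equation}
The laws of $w(t)$ and $G(t)$ do not depend on $t$. Now use Lemma \ref{lem:G}, the triangle inequality, and the equivalence of the first two moments of a Gaussian vector.
\end{proof}

\section{Mixing for the Limit Equation}\label{sec:mix}

\subsection*{The Bracket Condition and the Metrics}

Let $\mathcal W_\infty$ be the smallest real vector space that contains every $\sigma_j$ and is closed under
\[
\{\psi,\psi'\}=M_u\psi\cdot\nabla\psi'+M_u\psi'\cdot\nabla\psi.
\]
The \emph{bracket condition} asks that $\mathcal W_\infty$ be dense in $H'$. This is the condition of \cite[Section 8.1]{HM11}. It is weaker than the version in \cite{FFGR}, where one of the two arguments must be a forced direction.

Fix $0<\eta\le\eta_0/4$. Following \cite{HM08,FFGR}, define
\[
\rho(\theta,\theta')=\inf_\gamma\int_0^1e^{\eta\|\gamma\|^2}\|\dot\gamma\|\,ds,\qquad\tilde\rho\big((X,\theta),(X',\theta')\big)=\|X-X'\|_1+\rho(\theta,\theta'),
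\]
where $\gamma$ runs over $C^1$ paths from $\theta$ to $\theta'$. Up to equivalence of norms, $\tilde\rho$ is the metric in \eqref{eq:old}. We write $\WW_\rho$ and $\WW_{\tilde\rho}$ for the associated Wasserstein-1 distances. Note that
\begin{equation}\label{eq:rho}
\|\theta-\theta'\|\le\rho(\theta,\theta')\le e^{\eta\max(\|\theta\|^2,\|\theta'\|^2)}\|\theta-\theta'\|.
\end{equation}
Any $C^1$ function on $H'$ whose derivative grows polynomially is $\rho$-Lipschitz.

\subsection*{Contraction}

The following is \cite[Theorem 4.1]{FFGR} with the weaker bracket condition. We indicate how it follows from \cite{HM08,HM11}.

\begin{Prop}\label{prop:gap}
If the bracket condition holds, then $P_t$ has a unique invariant measure $\mu_0$, and
\begin{equation}\label{eq:gap}
\WW_\rho(\mu P_t,\mu'P_t)\le Ce^{-ct}\WW_\rho(\mu,\mu')
\end{equation}
for all $t\ge0$ and all probability measures $\mu,\mu'$ on $H'$.
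\end{Prop}

\begin{proof}
In this proof $\theta$ starts from a point $x\in H'$, and $J_t$ is the derivative of $\theta(t)$ in $x$. We check Assumptions 4--6 of \cite[Theorem 3.4]{HM08} with $V=e^{\eta\|x\|^2}$; the conclusion of that theorem is \eqref{eq:gap}.

The energy estimate for the linearized equation gives $\|J_t\|\le\exp(C\int_0^t\|\theta\|_1)$. With \eqref{eq:exp} below, we get for $t\le2$, $0<\zeta\le\eta_0$ and $n\ge0$,
\begin{equation}\label{eq:lyap}
\E\big[(1+\|J_t\|)^ne^{\zeta\|\theta(t)\|^2}\big]\le C_{n,\zeta}\exp\big(\zeta e^{-\kappa t/2}\|x\|^2\big).
\end{equation}
This is the Lyapunov structure of Assumption 4. Assumption 6 asks that solutions from a bounded set can be brought close together with positive probability. It holds because they all approach $0$ while $W$ stays small, as in \cite{FFGR}.

Assumption 5 is a gradient bound. The general theorem of \cite[Section 8.1]{HM11} concerns parabolic equations with a polynomial nonlinearity and finitely many smooth forcing directions. Apart from the bracket condition, it requires a Lyapunov function and moment bounds on the solution and its first two variations. For \eqref{eq:lim} these are provided by \cite[Lemmas A.1--A.3]{FFGR}, regardless of which modes are forced. The theorem yields $\gamma\in(0,1)$ such that, for every $R$, all $\|x\|\le R$ and all integers $n\ge1$,
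\begin{equation}\label{eq:grad}
\|DP_{2n}\varphi(x)\|\le C_R\Big(\sqrt{P_{2n}\varphi^2(x)}+\gamma^{2n}\sqrt{P_{2n}\|D\varphi\|^2(x)}\Big).
\end{equation}

It remains to replace $C_R$ by $CV^{1/2}(x)$. By \eqref{eq:lyap}, $\E[\|J_2\|^2V(\theta(2))]$ is at most $C_0V(x)$ for all $x$, with $C_0\ge1$. It is at most $V(x)/(2C_0)$ for $\|x\|>R$, if $R$ is large. Let $\tau=\min\{i\ge0:\|\theta(2i)\|\le R\}$. Iterating these two bounds gives
\[
\E\big[\mathbf 1_{\tau=i}\|J_{2i}\|^2\big]\le2^{-i}V(x),\qquad\E\big[\mathbf 1_{\tau>n/2}\|J_{2n}\|^2\big]\le2^{-n/2}V(x).
\]
Split $DP_{2n}\varphi(x)=\E[D\varphi(\theta(2n))J_{2n}]$ according to the value of $\tau$. On $\{\tau=i\}$ with $i\le n/2$, use the Markov property and apply \eqref{eq:grad} at $\theta(2i)$. The Cauchy--Schwarz inequality then gives \eqref{eq:grad} for all $x$, with $CV^{1/2}(x)$ in place of $C_R$ and a new $\gamma<1$. Intermediate times follow from $P_{2n+s}=P_sP_{2n}$ and \eqref{eq:lyap}. This is Assumption 5.
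\end{proof}

\subsection*{Which Forcings Satisfy the Bracket Condition}

\begin{Thm}\label{thm:br}
If \eqref{eq:Z} holds, then $\mathcal W_\infty$ contains every mean-zero trigonometric polynomial. If the forced wave vectors lie in a proper subgroup of $\ZZ^3$, then $\mathcal W_\infty$ is not dense.
\end{Thm}

\begin{proof}
The complexified operation satisfies
\[
\{e^{ij\cdot x},e^{ik\cdot x}\}=i\,c(j,k)e^{i(j+k)\cdot x},\qquad c(j,k)=m(j)\cdot k+m(k)\cdot j,
\]
which proves the second statement. For the first, let $S$ be the set of $k\ne0$ for which $e^{ik\cdot x}$ lies in the complexification of $\mathcal W_\infty$. Then $S=-S\supset\cZ$, so $S$ spans $\RR^3$, and
\begin{equation}\label{eq:rule}
j,k\in S,\quad c(j,k)\ne0\quad\Longrightarrow\quad j+k\in S.
\end{equation}

\emph{Step 1: some line contains infinitely many points of $S$.} By (m2) there are $j,k\in S$ with $m(j)\cdot k\ne0$. They span a plane $\mathsf P$. Let $S'=S\cap\mathsf P$, and let $p\mapsto p^\perp$ be a quarter turn in $\mathsf P$. For $p\in\mathsf P\setminus\{0\}$, the projection of $m(p)$ onto $\mathsf P$ has the form $\tau(p)p^\perp$. The function $\tau$ is odd, $\tau(j)\ne0$, and
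\[
c(p,p')=(\tau(p)-\tau(p'))\,p^\perp\cdot p'.
\]

Suppose that $S'$ is finite. Its convex hull is then a centrally symmetric polygon. Adjacent vertices are linearly independent and their sum lies outside the polygon, so $\tau$ takes the same value at both, by \eqref{eq:rule}. Thus $\tau$ is constant on the vertices, and being odd it vanishes there. If $p$ is a vertex not parallel to $j$, then $c(p,\pm j)\ne0$, so $p\pm j\in S'$. This is impossible for a vertex. Hence $S'$ is infinite.

If $m(j)\cdot p=\tau(j)j^\perp\cdot p$ is bounded on $S'$, then $S'$ is covered by finitely many lines parallel to $j$, and we are done. Otherwise choose $p\in S'$ with $|m(j)\cdot p|>|j|/\nu$. By (m1), $c(p+nj,j)\ne0$ for all $n\ge0$, so $S$ contains all the points $p+nj$.

\emph{Step 2: $S$ is Zariski dense.} Call an affine subspace $A$ of positive dimension \emph{rich} if no nonzero polynomial on $A$ vanishes on $S\cap A$. Step 1 gives a rich line. Since $c$ is rational, \eqref{eq:rule} implies:
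\begin{equation}\label{eq:rich}
\text{if $A$ is rich, $j\in S$ and $c(j,\cdot)\not\equiv0$ on $A$, then $A+j$ is rich.}
\end{equation}
The condition $c(j,\cdot)\not\equiv0$ on $A$ holds in two situations:
\begin{itemize}
\item[(a)] $m(j)\cdot k\ne0$ for some $k\in A$. Indeed, $m(k)\cdot j\to0$ at infinity, while a nonzero affine function does not.
\item[(b)] $j$ is vertical and $A$ is not the vertical axis. This follows from (m2).
\end{itemize}

Let $A$ be rich of maximal dimension, with direction $A_0$, and suppose that $A\ne\RR^3$. We claim that
\begin{equation}\label{eq:claim}
m(j)\ne0\quad\text{and}\quad m(j)\perp\operatorname{span}A\qquad\text{for all }j\in S\setminus A_0.
\end{equation}
Otherwise (a) or (b) applies to every $A+nj$, $n\ge0$. All these subspaces are then rich, hence so is $A+\RR j$, contradicting maximality.

If $\operatorname{span}A$ has dimension at least two, it contains a plane through $0$ that contains $A_0$. For $j\in S$ outside that plane, $m(j)$ is orthogonal to the plane and to $j$. So $m(j)=0$, contrary to \eqref{eq:claim}.

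Consequently every rich subspace is a line through the origin, and we may write $A=\RR\xi$. For $j\in S\setminus A$, the line $A+j$ is not rich, so $c(j,\xi)=0$ by \eqref{eq:rich}. By \eqref{eq:claim}, $m(\xi)\cdot j=0$. As $m(\xi)\cdot\xi=0$ too, $m(\xi)$ is orthogonal to $S$. Thus $m(\xi)=0$ and $\xi$ is vertical. Now \eqref{eq:claim} says that $m(j)\cdot e_3=0$ for a non-vertical $j$, which contradicts (m2). Therefore $\RR^3$ is rich.

\emph{Step 3: conclusion.} Let $p\in\ZZ^3\setminus\{0\}$. By \eqref{eq:Z} there are $0=p_0,p_1,\dots,p_n=p$ with $z_i=p_i-p_{i-1}\in\cZ$. By (a) and (b), none of the rational functions $k\mapsto c(k+p_{i-1},z_i)$ vanishes identically. Neither does
\[
k\mapsto c(k+p,-k)=(m(k+p)+m(k))\cdot p.
\]
This follows from (m3), since $p_3-\xi_3(\xi\cdot p)$ is not identically zero on the unit sphere. By Step 2 there is $k\in S$ at which all these functions are defined and nonzero. Applying \eqref{eq:rule} $n$ times gives $k+p\in S$. Since $-k\in S$, one more application gives $p\in S$.
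\end{proof}

\section{Sharp Rates for Statistically Stationary States}\label{sec:main}

For $f:\mathcal V\times H'\to\RR$ differentiable in its first argument, let
\[
[\![f]\!]=\|f\circ L\|_{\mathrm{Lip},\rho}+\|D_Xf(0,0)\|_{\mathcal V^*}+\mathrm{Lip}(D_Xf).
\]
The last term is the Lipschitz constant from the Hilbert space $\mathcal V\times H'$ to $\mathcal V^*$. Every continuous quadratic form has $[\![f]\!]<\infty$. Set
\[
\DD(\mu,\mu')=\sup_{[\![f]\!]\le1}\Big|\int f\,d\mu-\int f\,d\mu'\Big|.
\]

\begin{Thm}\label{thm:main}
Assume \eqref{eq:Z}. There are $C,c,h_0>0$, depending only on $\nu,\kappa,\Om,\BB,\sigma,\eta$, with the following properties. For all $\eps,\delta\in(0,1]$ and every stationary state $\mue$,
\begin{align}
\WW_\rho(\Pi\mue,\mu_0)&\le C(\eps+\delta),\label{eq:m1}\\
\WW_{\tilde\rho}(\mue,L\mu_0)&\le C\,\rr(\eps,\delta),\label{eq:m2}\\
\DD(\mue,L\mu_0)&\le C(\eps+\delta).\label{eq:m3}
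\end{align}
If $\eps+\delta\le h_0$, then also
\begin{equation}\label{eq:m4}
\WW_{\tilde\rho}(\mue,L\mu_0)\ge c\,\rr(\eps,\delta),\qquad\DD(\mue,L\mu_0)\ge c(\eps+\delta).
\end{equation}
\end{Thm}

\subsection*{Upper Bounds}

\begin{proof}[Proof of \eqref{eq:m1}--\eqref{eq:m3}]
Let $\pi=\Pi\mue$. By Lemma \ref{lem:mom} and \eqref{eq:rho}, $\WW_\rho(\pi,\mu_0)<\infty$. By Theorem \ref{thm:br} and \eqref{eq:gap}, there is $t_0$ such that, for $t\ge t_0$,
\[
\WW_\rho(\pi,\mu_0)\le\WW_\rho(\pi,\pi P_t)+\WW_\rho(\pi P_t,\mu_0P_t)\le\E\rho(\Th(t),\theta(t))+\tfrac12\WW_\rho(\pi,\mu_0).
\]
Average over $t\in[t_0,t_0+1]$. Using \eqref{eq:rho}, the Cauchy--Schwarz inequality, Lemma \ref{lem:mom} and \eqref{eq:th}, we get
\[
\WW_\rho(\pi,\mu_0)\le C\Big(\E\int_{t_0}^{t_0+1}\|\Th-\theta\|^2dt\Big)^{1/2}\le Ch.
\]
This is \eqref{eq:m1}.

The map $L$ is Lipschitz from $\rho$ to $\tilde\rho$. Hence, by \eqref{eq:w},
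\[
\WW_{\tilde\rho}(\mue,L\mu_0)\le\WW_{\tilde\rho}(\mue,L\pi)+C\WW_\rho(\pi,\mu_0)\le\E\|w\|_1+Ch\le C(\Sigma+h).
\]
This gives \eqref{eq:m2}.

For \eqref{eq:m3}, let $[\![f]\!]\le1$ and put $f'(\theta)=D_Xf(L\theta)$. This is a Lipschitz map from $H'$ to $\mathcal V^*$. Taylor's formula gives
\[
|f(X,\Th)-f(L\Th)-f'(\Th)w|\le\tfrac12\|w\|_1^2.
\]
Evaluate at the time $t_*$ of \eqref{eq:tstar}. By \eqref{eq:w}, \eqref{eq:tstar} and \eqref{eq:m1}, it suffices to show that
\begin{equation}\label{eq:corr}
|\E[f'(\Th(t_*))G(t_*)]|\le Ch.
\end{equation}
For $s<t$, stationarity, \eqref{eq:T} and \eqref{eq:fixed} yield
\[
\E\|\Th(t)-\Th(s)\|^2=-2\E\ip{\Th(t)-\Th(s)}{\Th(s)}=2\int_s^t\E\ip{(\kappa\nabla\Th-U\Th)(\tau)}{\nabla\Th(s)}d\tau\le C(t-s).
\]
Let $t_n=t_*-nh$. Write $G(t_*)=\sum_{n\ge1}G_n$, where $G_n$ is the part of the integral \eqref{eq:G} over $[t_n,t_{n-1}]$. By \eqref{eq:S}, $\E\|G_n\|_1^2\le Che^{-cn}$. If $nh\le1$, then $G_n$ is centered and independent of $\Th(t_n)$, so
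\[
|\E[f'(\Th(t_*))G_n]|=|\E[(f'(\Th(t_*))-f'(\Th(t_n)))G_n]|\le C\sqrt{nh}\,\sqrt h\,e^{-cn/2}.
\]
If $nh>1$, the same bound follows directly from the Cauchy--Schwarz inequality. Summing over $n$ proves \eqref{eq:corr}.
\end{proof}

\subsection*{Lower Bounds}

In the second case of \eqref{eq:rate}, the corrector $G$ has size $\sqrt\eps$, and the term $\delta$ has a different origin: the limiting magnetic field is not frozen into the flow.

\begin{Lem}\label{lem:deg}
Assume \eqref{eq:Z}, and suppose that $M_b\sigma_j=0$ for all $j$. There are a bounded Lipschitz function $\chi$ on $H'$ and a functional $\ell\in\mathcal V^*$, both independent of $\eps,\delta$, such that $|\E[\chi(\Th)\ell(w)]|\ge c\delta$ for all small $h$.
\end{Lem}

\begin{proof}
Each vector of $\cZ$ is vertical or orthogonal to $\BB$. Since $\cZ$ spans $\RR^3$, it contains a vertical $j$ with $\BB\cdot j\ne0$ and a non-vertical $k$ with $\BB\cdot k=0$. For $\theta_*=\cos(j\cdot x)+\cos(k\cdot x)$,
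\[
M_u\theta_*\cdot\nabla\theta_*=-(m(k)\cdot j)\cos(k\cdot x)\sin(j\cdot x),
\]
which is nonzero by (m2). Its frequencies $\pm k\pm j$ are neither vertical nor orthogonal to $\BB$. Thus $\zeta:=M_b(M_u\theta_*\cdot\nabla\theta_*)\ne0$. With $(u,b)=M\theta$, define
\[
p(\theta)=\ip{u\cdot\nabla b-b\cdot\nabla u+M_b(\kappa\Delta\theta-u\cdot\nabla\theta)}{\zeta}.
\]
This is a polynomial of degree two, continuous on $H^{-1}$. Its quadratic part equals $-\|\zeta\|^2$ at $\theta_*$, because $M_b\theta_*=0$.

We claim that $p$ does not vanish $\mu_0$-almost everywhere. If it did, it would vanish for all time along the stationary solution of \eqref{eq:lim}, which is a semimartingale in $H^{-1}$. Taking the quadratic variation shows that each $Dp(\cdot)\sigma_i$ vanishes along that solution as well. Repeating the argument gives $D^2p(\sigma_i,\sigma_l)=0$ for all $i,l$. This is false, since $\theta_*$ lies in the span of the $\sigma_i$.

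The signed measure $p\,\mu_0$ therefore has a nonzero Fourier transform. So $\int\chi p\,d\mu_0\ne0$ for some $\chi$ of the form $\cos\ip{\theta}{\xi}$ or $\sin\ip{\theta}{\xi}$, with $\xi$ a trigonometric polynomial.

Let $\ell(w)=\ip{\BB\cdot\nabla w_u+\Delta w_b}{\zeta}$. Since $M_b\sigma=0$, the process $\ip{w_b}{\zeta}$ is absolutely continuous. From \eqref{eq:B} and \eqref{eq:T},
\[
\partial_t\ip{w_b}{\zeta}=\delta^{-1}\ell(w)-p(\Th)+O\big(\|w\|(\|w\|+\|\Th\|)\big).
\]
The It\^o drift of $\chi(\Th)$ is bounded by $C(1+\|U\|)(1+\|\Th\|)$. The stationary process $\chi(\Th)\ip{w_b}{\zeta}$ has zero expected drift. Hence, by \eqref{eq:fixed}, \eqref{eq:w} and \eqref{eq:m1},
\[
\delta^{-1}\E[\chi(\Th)\ell(w)]=\E[\chi(\Th)p(\Th)]+O(\sqrt h)=\int\chi p\,d\mu_0+O(\sqrt h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:m4}]
We first show that $\E\|w\|_1\ge c\,\rr$ for small $h$. By \eqref{eq:Z} and (m2), some $M_u\sigma_j$ is nonzero. In the first case of \eqref{eq:rate}, we thus have $\Sigma\ge c\sqrt h$, and the claim follows from \eqref{eq:w}. In the second case, Lemma \ref{lem:deg} gives $\delta\le C\E\|w\|_1$. Then \eqref{eq:w} gives
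\[
c\sqrt\eps\le\E\|w\|_1+C(\eps+\delta)\le C\E\|w\|_1+C\eps,
\]
and the claim follows again.

The function $\|X-M\theta\|_1$ is $\tilde\rho$-Lipschitz and vanishes on the range of $L$. So $\WW_{\tilde\rho}(\mue,L\mu_0)\ge c\E\|w\|_1\ge c\,\rr$.

Its square has finite $[\![\cdot]\!]$, so $\DD(\mue,L\mu_0)\ge c\,\rr^2$. This is at least $ch$ in the first case and at least $c\eps$ in the second. In the second case, the observable $\chi(\theta)\ell(X-M\theta)$ supplies the remaining bound $\DD(\mue,L\mu_0)\ge c\delta$.
\end{proof}

\subsection*{Optimality for the Temperature}

Finally, we show that \eqref{eq:m1} cannot be improved. The proof computes the first order response of one observable; compare the linear response theory of \cite{HMa}.

\begin{Prop}\label{prop:temp}
Let the $\sigma_j$ be the six functions $a\cos x_i$, $a\sin x_i$, $i=1,2,3$. Put $\beta_i=\BB\cdot e_i$ and suppose that $\beta_1^2\ne\beta_2^2$. For every $\nu,\kappa,\Om$ and every sufficiently small $a>0$, there are $c,h_0>0$ such that all stationary states with $\eps+\delta\le h_0$ satisfy
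\[
\WW_\rho(\Pi\mue,\mu_0)\ge c(\eps+\delta).
\]
\end{Prop}

\begin{proof}
Let $\cL_0$ be the generator of \eqref{eq:lim}, and let $\cL$ be the same expression with $U$ in place of $M_u\theta$. For $i\in\{1,2\}$ and an index $l\ne i$ to be chosen, take
\[
\varphi(\theta)=\ip{\theta}{\sin x_i}\ip{\theta}{\sin x_l}\ip{\theta}{\sin x_i\cos x_l},\qquad I_i=\E\,\cL_0\varphi(\Th).
\]
The function $\cL_0\varphi$ is a continuous polynomial on $H'$ with zero mean under $\mu_0$. Hence $|I_i|\le C_a\WW_\rho(\Pi\mue,\mu_0)$, and it suffices to bound $|I_1|+|I_2|$ from below.

\emph{Step 1: expansion in $h$.} Define
\[
\Xi(\theta)=(\cA^*)^{-1}\big(\Ler(\theta\nabla D\varphi(\theta)),0\big).
\]
Since $D\varphi(\theta)$ is a trigonometric polynomial with fixed frequencies, $\Xi$ is a continuous cubic map from $H^s$ to $H^{s+2}$ for every $s$. From $\E\cL\varphi=0$ we get
\[
I_i=\E\ip{D\varphi(\Th)}{w_u\cdot\nabla\Th}=-\E\ip{\cA w}{\Xi(\Th)}.
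\]
By \eqref{eq:X}, $\Lambda\partial_tX=-\cA w-\cN(X,X)$, and this lies in $L^1_{loc}H^{-1}$. Also, $\Xi(\Th)$ is a semimartingale in $H^1$. The product rule and the stationarity of $\ip{\Lambda X}{\Xi(\Th)}$ give
\[
I_i=\E\big[\ip{\cN(X,X)}{\Xi}-\ip{\Lambda X}{\cL\Xi}\big].
\]
Replace $X$ by $M\Th$ everywhere, including in $\cL$. The error is at most
\[
C_ah\,\E\big[\|w\|_1(1+\|X\|_1)(1+\|\Th\|)^4\big]\le C_ah^{3/2},
\]
by \eqref{eq:fixed} and \eqref{eq:w}. What remains is $\eps$ times one continuous polynomial in $\Th$ plus $\delta$ times another. So \eqref{eq:m1} gives
\begin{equation}\label{eq:resp}
I_i=\int\big[\ip{\cN(M\theta,M\theta)}{\Xi}-\ip{\Lambda M\theta}{\cL_0\Xi}\big]d\mu_0+O_a(h^{3/2}).
\end{equation}

\emph{Step 2: expansion in $a$.} In this step constants are independent of $a$. By Lemma \ref{lem:mom}, $\int\|\theta\|^nd\mu_0\le C_na^n$. Let $\theta$ now be a stationary solution of \eqref{eq:lim}, and let $Z$ be the stationary solution of $dZ=\kappa\Delta Z\,dt+\sigma dW$. Then
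\[
\frac{d}{dt}\|\theta-Z\|^2+\kappa\|\theta-Z\|_1^2\le C\|\theta\|^4,
\]
so $\E\|\theta-Z\|^2\le Ca^4$ at large times.

The terms of degree five in \eqref{eq:resp} contribute $O(a^5h)$. The rest is $-\ip{\Lambda M\theta}{\cL_Z\Xi}$, where $\cL_Z$ is the generator of $Z$. In it we may replace $\theta$ by $Z$ with the same error. The process $Z$ is reversible and $\cL_ZZ=-\kappa Z$. Hence the integral in \eqref{eq:resp} equals
\[
\kappa\E\ip{\Lambda MZ}{\Xi(Z)}+O(a^5h)=-\kappa\E\ip{\mathsf KZ\cdot\nabla Z}{D\varphi(Z)}+O(a^5h),\qquad\mathsf K=(\cA^{-1}\Lambda M)_u.
\]

Eliminating the magnetic component shows that the symbol of $\mathsf K$ at $\pm e_i$ is
\[
(\eps-\beta_i^2\delta)\,v_i,\qquad v_i=\big(\nu+\beta_i^2+\Ler\,\Om\times\big)^{-1}m(e_i),
\]
the inverse being taken on $e_i^\perp$. The vector $v_i$ is real, nonzero and orthogonal to $e_i$. Choose $l$ with $v_i\cdot e_l\ne0$.

Write $Z=\sum_n(z_n\sin x_n+z_n'\cos x_n)$, with independent centered Gaussian coefficients of variance $a^2/(2\kappa)$. Then $D\varphi(Z)$ is a constant times $z_iz_l\sin x_i\cos x_l$. The coefficient of $\sin x_i\cos x_l$ in $\mathsf KZ\cdot\nabla Z$ is $(\eps-\beta_i^2\delta)(v_i\cdot e_l)z_iz_l$ plus a multiple of $z_i'z_l'$. Therefore
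\[
I_i=c_ia^4(\eps-\beta_i^2\delta)+O(a^5h)+O_a(h^{3/2}),\qquad c_i\ne0.
\]
Since $\beta_1^2\ne\beta_2^2$, we have $|\eps-\beta_1^2\delta|+|\eps-\beta_2^2\delta|\ge ch$. The proposition follows by taking first $a$ and then $h$ small.
\end{proof}

\appendix

\section{Moment Bounds Uniform in the Parameters}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
Let $(\xi,v)$ stand for $(\Th,U)$ or $(\theta,M_u\theta)$.

\emph{Step 1: a pathwise $L^3$ bound.} For $t\ge s$, the function $\vartheta=\xi-\sigma(W(t)-W(s))$ solves
\[
\partial_t\vartheta+v\cdot\nabla\vartheta-\kappa\Delta\vartheta=f,\qquad\|f\|_{L^3}\le C(1+\|v\|_1)|W(t)-W(s)|.
\]
Let $\beta_n(y)=|y|^3$ for $|y|\le n$, continued affinely as a convex $C^1$ function. Then $\beta_n'$ is bounded and Lipschitz, and $|\beta_n'|\le3\beta_n^{2/3}$.

We have $v\cdot\nabla\vartheta\in L^1_{loc}L^1$ and $\int v\cdot\nabla\beta_n(\vartheta)\,dx=0$. Mollifying in space and passing to the limit thus gives
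\[
\int\beta_n(\vartheta(t))\,dx\le\int\beta_n(\vartheta(s))\,dx+3\int_s^t\Big(\int\beta_n(\vartheta)\,dx\Big)^{2/3}\|f\|_{L^3}\,d\tau.
\]
Solving this inequality and letting $n\to\infty$, we find
\begin{equation}\label{eq:L3}
\sup_{[s,T]}\|\xi\|_{L^3}\le\|\xi(s)\|_{L^3}+C_T\sup_{[s,T]}|W-W(s)|\Big(1+\int_s^T\|v\|_1\Big).
\end{equation}
By stationarity $\Th(s)\in H^1$ almost surely, for each $s$. Hence $\xi\in L^\infty_{loc}L^3$ and $v\cdot\nabla\xi\in L^2_{loc}H^{-1}$. This justifies It\^o's formula
\[
d\|\xi\|^2+2\kappa\|\xi\|_1^2dt=\|\sigma\|^2dt+2\ip{\xi}{\sigma}dW.
\]

\emph{Step 2: exponential moments.} This step is standard; compare \cite{HM06}. Multiply the last formula at time $s$ by $e^{-\kappa(t-s)/2}$ and integrate. The Poincar\'e inequality and the exponential supermartingale give, for $0<\zeta\le\eta_0$,
\begin{equation}\label{eq:exp}
\E\Big[\exp\Big(\zeta\|\xi(t)\|^2+\zeta\kappa\int_0^te^{-\kappa(t-s)/2}\|\xi\|_1^2\,ds\Big)\,\Big|\,\mathcal F_0\Big]\le2\exp\big(\zeta e^{-\kappa t/2}\|\xi(0)\|^2\big).
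\end{equation}
For solutions of \eqref{eq:lim} this holds with arbitrary data in $H'$, since then $v\in L^\infty_{loc}L^\infty$. If $\xi$ is stationary, Jensen's inequality gives
\[
\E\min\big(R,e^{\eta_0\|\xi(0)\|^2}\big)\le\E\min\big(R,2\exp(\eta_0e^{-\kappa t/2}\|\xi(0)\|^2)\big).
\]
Letting $t\to\infty$ and then $R\to\infty$ yields $\E e^{\eta_0\|\xi(0)\|^2}\le2$. Inserting this in \eqref{eq:exp} gives the bound for $\theta(t)$, together with $\E\exp(c_T\int_0^T\|\xi\|_1^2)\le4$. It follows that $\int_0^T\|\xi\|_1^2$ and $\exp\int_0^T\|\xi\|_1$ are $\cO(1)$.

\emph{Step 3: the velocity and magnetic fields.} By \eqref{eq:ei}, for almost every $s$ and all $t\ge s$,
\begin{equation}\label{eq:Xb}
|X(t)|_\Lambda^2+c\int_s^t\|X\|_1^2\le|X(s)|_\Lambda^2+C\int_s^t\|\Th\|^2.
\end{equation}
As $|X|_\Lambda\le\|X\|_1$, Gr\"onwall's lemma and an average over $s\in[0,1]$ give, for $t\ge1$,
\[
|X(t)|_\Lambda^2\le Ce^{-ct}\int_0^1|X|_\Lambda^2\,ds+C\int_0^te^{-c(t-s)}\|\Th\|^2\,ds.
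\]
The first term tends to zero almost surely, and the second is $\cO(1)$ uniformly in $t$. Truncating as in Step 2, we get $|X(t)|_\Lambda=\cO(1)$ at each fixed time.

Now average \eqref{eq:Xb} over $s$ in a unit interval and shift time. This shows that $\sup_{[-1,T]}|X|_\Lambda$ and $\int_{-1}^T\|X\|_1^2$ are $\cO(1)$. The same averaging in \eqref{eq:L3} gives $\sup_{[-1,T]}\|\Th\|_{L^3}=\cO(1)$. Finally, \eqref{eq:L3} with $s=0$ gives the $L^3$ bound for $\theta$.
\end{proof}

\end{document}
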